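\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\Z}{{\mathbf{Z}}}
\newcommand{\Q}{{\mathbf{Q}}}
\newcommand{\T}{{\mathbf{T}}}
\newcommand{\pone}{{\mathbf{P}^1(\mathbf{C})}}
\newcommand{\ord}{\mathop{\mathrm{ord}}\nolimits}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\mean}[1]{\int_{|z|=r}#1\,\frac{d\theta}{2\pi}}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newenvironment{pf}{{\it Proof.}\hskip10pt}{\hfill{\it Q.E.D.}\par\vskip10pt}

\title{The Boundary Term in the Second Main Theorem for Holomorphic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove a second main theorem with logarithmic error for a Zariski dense
holomorphic curve in a toric surface and any divisor that has normal crossings
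with the boundary. The boundary enters with an absolute constant.
For totally geodesic divisors on a semi-abelian variety of dimension $n$ the
constant is $n$, and for algebraic tori it cannot be lowered. This answers two
problems of Noguchi. We also show that Griffiths' conjecture holds on
non-K\"ahler surfaces and fails for compact complex manifolds in every
dimension at least three.
\end{abstract}

\section{Main Results.}

Let $M$ be a compact complex manifold and $f:\C\to M$ a holomorphic curve.
We write $T_f(r)$ for its order function with respect to a hermitian metric and
$T_f(r,L)$ for the order function of a line bundle $L$. For a divisor $D$,
$m_f(r,D)$ is the proximity function and $N_k(r,f^*D)$ is the counting function
truncated to level $k$. The sign $||$ allows an exceptional set of radii of
finite measure, and
$$
S_f(r)=O(\log r+\log^+T_f(r))\,|| .
$$
Implied constants may depend on the curve and on the divisor.

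For $M$ projective, $D$ with simple normal crossings and $f$ Zariski dense,
Griffiths' conjecture in its truncated form reads
\begin{equation}\label{fc}
T_f(r,L(D))+T_f(r,K_M)\le N_1(r,f^*D)+o(T_f(r))\,|| .
\end{equation}
Guo, Hou and Xie \cite{ghx} have recently proved it for surfaces.
The inequalities that Noguchi \cite{n11} obtained from connections have the
finer error $S_f(r)$, but they require totally geodesic divisors.
Our first aim is to remove this requirement in the setting of \cite[\S5]{n11}.

In (a) and (b), $G$ is a semi-abelian variety and $\bar G$ is a smooth
projective equivariant compactification. Its boundary $E$ has simple normal
crossings, and the invariant $1$-forms trivialize $\Omega^1_{\bar G}(\log E)$.
We fix a reduced divisor $D=\sum_iD_i$ with no component in $E$, such that
{\it $D+E$ has simple normal crossings}.

\medskip
{\bf (a)} Let $G=(\C^*)^2$. For $f=(F_1,F_2)$ we define the slope and the
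curvature by
$$
\gamma=\frac{d\log F_2}{d\log F_1},\qquad \kappa=\frac{d\gamma}{d\log F_1}.
$$

\begin{thm}\label{A}
Let $G=(\C^*)^2$ and let $f:\C\to\bar G$ be Zariski dense. There is an integer
$k=k(f,D)$ such that for every $\epsilon>0$
$$
T_f(r,L(D))\le\sum_iN_k(r,f^*D_i)+(5+\epsilon)N_1(r,f^*E)+S_f(r).
$$
If $\gamma$ and $\kappa$ are algebraically independent, one may take $k=3$.
\end{thm}

The constant $5$ is independent of $D$, $\bar G$ and $f$. Cartan's theorem
\cite{c33}, applied to the monomials of an equation of $D$, gives a constant
that grows quadratically with the number of monomials.
Noguchi \cite{n11} treated totally geodesic $D$ (see also Tiba \cite{t10}), and
Noguchi, Winkelmann and Yamanoi \cite{nwy02} treated curves omitting $E$.
Ru and Wang \cite{rw} studied curves highly ramified over $E$, with error
$\epsilon T_f(r)$.

Inequality \eqref{fc} is stronger than Theorem \ref{A} when $N_1(r,f^*E)$ is
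comparable with $T_f(r)$. When $N_1(r,f^*E)=o(T_f(r))$, however, it only says
that the defects of the $D_i$ vanish. Theorem \ref{A} and the first main theorem
give a defect relation on the smaller scale.

\begin{cor}
In Theorem \ref{A} suppose that $N_1(r,f^*E)/\log(rT_f(r))\to\infty$. Then
$$
\sum_i\liminf_{r\to\infty}\frac{m_f(r,D_i)}{N_1(r,f^*E)}\le5 .
$$
\end{cor}

The proof applies the theorem of \cite{ghx} to the curve $(\gamma,\kappa)$,
whose growth is controlled by $N_1(r,f^*E)$. Passing to translation invariant
jets is an idea of Bloch \cite{b26}, developed in \cite{nwy02}.

\medskip
{\bf (b)} Let $\dim G=n$, and let $\nabla$ be the flat connection for which the
invariant vector fields are parallel. The irreducible algebraic hypersurfaces of
$G$ that are $\nabla$-totally geodesic are the translates of connected algebraic
subgroups of codimension one. A curve $f:\C\to\bar G$ with $f(\C)\not\subset E$
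is $\nabla$-nondegenerate exactly when $f^*\omega\not\equiv0$ for all invariant
$1$-forms $\omega\ne0$.

Problem (ii) of \cite{n11} asks for an extension of the results on $\pone^2$ to
this situation. Problem (iii) asks whether the coefficient $2$ of the boundary
term in those results can be replaced by $1$.

\begin{thm}\label{B}
Suppose that every $D_i\cap G$ is $\nabla$-totally geodesic. If
$f:\C\to\bar G$ is $\nabla$-nondegenerate or Zariski dense, then
$$
T_f(r,L(D))\le\sum_iN_n(r,f^*D_i)+nN_1(r,f^*E)+S_f(r).
$$
\end{thm}

\begin{thm}\label{C}
{\rm (i)} Let $\bar G=\pone^n$ and $D=\sum_j\{x_j=1\}$. There is a Zariski dense,
$\nabla$-nondegenerate curve $f$ of finite order with
$$
N_1(r,f^*E)=2r+O(\log r),\qquad m_f(r,D)\ge2nr-O(\log r).
$$
Hence the coefficient $n$ in Theorem \ref{B} is best possible, even without
truncation along $D$.

{\rm (ii)} In Theorems {\rm 5.7} and {\rm 5.12} and Corollary {\rm 5.8} of
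\cite{n11}, the coefficient $2$ cannot be replaced by any smaller number.
\end{thm}

{\bf (c)} The general theorem \cite[Theorem 1.1]{n11} is stated for compact
complex manifolds, so one may ask whether \eqref{fc} holds in that generality.
Zariski density now refers to closed analytic subsets.

\begin{thm}\label{D}
{\rm (i)} Let $M$ be a non-K\"ahler compact complex surface and let $f:\C\to M$
be Zariski dense. Then $T_f(r,L)=o(T_f(r))\,||$ for every line bundle $L$.
In particular \eqref{fc} holds.

{\rm (ii)} For each $n\ge3$ there are a compact complex manifold $M$ of dimension
$n$, a holomorphic curve $f:\C\to M$ whose image is dense in the usual topology,
and $c>0$ such that $T_f(r,K_M)\ge c\,T_f(r)$ for all large $r$.
Thus \eqref{fc} fails with $D=0$.
\end{thm}

{\it Remark.} We do not prove \eqref{fc} for projective manifolds of dimension at
least three. Nor do we determine the best constant in Theorem \ref{A}; by
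Theorem \ref{C} it lies between $2$ and $5$. The preprint \cite{ghx} is used only
in Case 1 of \S4.

\section{Logarithmic derivatives and the distance to a subvariety.}

We use the lemma on logarithmic derivative in the following standard form
(cf.\ \cite{n77}).

\begin{lem}\label{ldl}
Let $M$ be projective, $B$ a simple normal crossing divisor, and
$f(\C)\not\subset B$. For any hermitian norm on $\T(M)(-\log B)$,
$$
\mean{\log^+\|f'(z)\|}=S_f(r).
$$
\end{lem}

\begin{pf}
Cover $M$ by finitely many open sets such that, near the closure of each,
$\Omega^1(\log B)$ has a frame $(dg_j/g_j)$. Here the $g_j$ are rational
functions, and each is a unit or a local equation of a component of $B$.
Apply Nevanlinna's lemma to the functions $g_j\circ f$ for those sets which
$f$ meets.
\end{pf}

Let $f:\C\to\bar G$, and let $f^*\omega=\zeta\,dz\not\equiv0$ with $\omega$
invariant. The poles of $\zeta$ are simple and lie in $f^{-1}E$. By Lemma
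\ref{ldl}, and then by Nevanlinna's lemma applied to $\zeta$,
\begin{equation}\label{zeta}
m(r,\zeta)=S_f(r),\qquad m(r,\zeta^{(j)}/\zeta)=S_f(r)\quad(j\ge1).
\end{equation}
Call an entire function $\eta\not\equiv0$ {\it small} if $m(r,\eta)=S_f(r)$.
For such a function the first main theorem gives
\begin{equation}\label{small}
m(r,1/\eta)+N(r,(\eta)_0)=S_f(r).
\end{equation}

We quote the following result.

\begin{thm}[{\cite[Theorem 1.1]{ghx}}]\label{ghx}
Let $Y$ be a smooth projective surface, $B$ a reduced simple normal crossing
divisor, and $g:\C\to Y$ Zariski dense. Then
$$
T_g(r,K_Y)+T_g(r,L(B))\le N_1(r,g^*B)+o(T_g(r))\,|| .
$$
\end{thm}

We need a version for singular targets. Let $X$ be a smooth projective surface
with a hermitian metric of diameter at most one. Let $W\subsetneq X$ be a
nonempty algebraic subset, and let $\varphi:\C\to X$ be holomorphic with
$\varphi(\C)\not\subset W$. Set
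$$
\mu(z)=\liminf_{z'\to z}\frac{\log\dist(\varphi(z'),W)}{\log|z'-z|},
$$
and, for $l\ge1$,
\begin{equation}\label{Pl}
P_l(r)=\mean{\log\frac1{\dist(\varphi,W)}}
+N\Big(r,\sum_z(\mu(z)-l)^+\cdot z\Big).
\end{equation}

\begin{lem}\label{dist}
If $\varphi$ is Zariski dense, then
$P_1(r)\le-T_\varphi(r,K_X)+o(T_\varphi(r))\,||$.
\end{lem}

\begin{pf}
Take a sequence of blow-ups $\pi:Y\to X$, isomorphic over $X\setminus W$, such
that $B=(\pi^{-1}W)_{\rm red}$ is a simple normal crossing divisor. Let $J$ be
the Jacobian divisor of $\pi$. The determinant of
$$
d\pi:\T(Y)(-\log B)\to\pi^*\T(X)
$$
has divisor $J+B$, whose support is $B$. Let $h$ be the norm of this determinant.
The form $d\log h$ is bounded on unit logarithmic vectors, and
$\|(d\pi)^{-1}\|\le C/h$ by Cramer's rule. Therefore $h\circ\pi^{-1}$ has bounded
gradient on $X\setminus W$. It tends to $0$ at $W$, so
$$
h(y)\le C\dist(\pi(y),W).
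$$
For the lift $g$ of $\varphi$, this and the first main theorem give
$$
P_1(r)\le T_g(r,L(J+B))-N_1(r,g^*B)+O(1).
$$
Now use Theorem \ref{ghx}, together with $K_Y=\pi^*K_X\otimes L(J)$ and
$T_g(r)=O(T_\varphi(r))$.
\end{pf}

\section{The curvature curve.}

In \S\S3 and 4, $G=(\C^*)^2$ has coordinates $(x_1,x_2)$, and $f=(F_1,F_2)$ is
Zariski dense. We may assume $D\ne0$. Put $\zeta_a=F_a'/F_a$ and
$\zeta=(\zeta_1,\zeta_2)$. The vector $\zeta$ has only simple poles, with residues
in $\Z^2$. Let $e(z)\ge0$ be the order of its zero at $z$, with $e(z)=0$ at a
pole, and set
$$
R(r)=\mean{\log^+\frac1{|\zeta|}}+N\Big(r,\sum_ze(z)\cdot z\Big).
$$

Exchanging $x_1$ and $x_2$ turns $(\gamma,\kappa)$ into
$(1/\gamma,-\kappa/\gamma^3)$. These pairs are two charts of the total space of
$O(3)$ over $\pone$. Adding the section at infinity $\Delta$ gives the Hirzebruch
surface $X$ with $\Delta^2=-3$. If $\Phi$ denotes a fiber, then
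\begin{equation}\label{KX}
-K_X\sim2\Delta+5\Phi .
\end{equation}
We call $\varphi=(\gamma,\kappa):\C\to X$ the {\it curvature curve} of $f$.

The definition does not depend on a parameter. Hence each $D_i$ has its own
curvature curve $\varphi_i:D_i\to X$, which is constant if $D_i$ is totally
geodesic. We set
$$
W=\bigcup_i\varphi_i(D_i).
$$

\begin{lem}\label{height}
We have
$$
T_\varphi(r,L(\Phi))\le N_1(r,f^*E)-R(r)+S_f(r),\qquad
T_\varphi(r,L(\Delta))\le R(r)+S_f(r).
$$
In particular $R(r)\le N_1(r,f^*E)+S_f(r)$ and
$T_\varphi(r)=O(N_1(r,f^*E))+S_f(r)$.
\end{lem}

\begin{pf}
By Jensen's formula, the order function of $\gamma=[\zeta_1:\zeta_2]$ is, up to
$O(1)$, the mean of $\log|\zeta|$, plus the counting function of the poles of
$\zeta$, minus that of its zeros. With \eqref{zeta} this is the first inequality.

The proximity function of $\Delta$ is the mean of $\log^+\|\kappa\|$, where
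$$
\|\kappa\|=\frac{|\zeta_1\zeta_2'-\zeta_2\zeta_1'|}{|\zeta|^3}
\le\frac1{|\zeta|}\left|\frac{\zeta_2'}{\zeta_2}-\frac{\zeta_1'}{\zeta_1}\right|.
$$
If $\zeta=(z-z_0)^jv$ with $v$ holomorphic and $v(z_0)\ne0$, then
$\|\kappa\|=O(|z-z_0|^{-j})$. So $\ord_{z_0}\varphi^*\Delta\le e(z_0)$, and the
second inequality follows. For the last assertion, note that $\Delta+4\Phi$ is
ample.
\end{pf}

\begin{lem}\label{contact}
Suppose $\varphi(\C)\not\subset W$, and let $P_l$ be as in \eqref{Pl}. Then
$$
T_f(r,L(D))-\sum_iN_{l+2}(r,f^*D_i)\le P_l(r)+3R(r)+S_f(r).
$$
\end{lem}

\begin{pf}
Let $\sigma_i$ be a section defining $D_i$, with $\|\sigma_i\|\le1$. Cover $D_i$
by finitely many small open sets $U$, each with a rational function $s$ that
defines $D_i$ near $\bar U$. Write $s_a=x_a\partial s/\partial x_a$ and
$s_{ab}=(s_a)_b$; these functions are holomorphic near $\bar U$. Since $D_i+E$ has
normal crossings, $(s_1,s_2)\ne0$ on $D_i$. Shrinking $U$, and exchanging the
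coordinates if necessary, we assume $s_2\ne0$ on $\bar U$.

For $u=s\circ f$ and $\delta=\zeta_1^{-1}d/dz$ we have
\begin{equation}\label{delta}
\delta u=s_1+s_2\gamma,\qquad
\delta^2u=s_{11}+2s_{12}\gamma+s_{22}\gamma^2+s_2\kappa .
\end{equation}
Define a holomorphic map $(\gamma_s,\kappa_s)$ near $\bar U$ by setting both right
hand sides equal to zero. By \eqref{delta}, applied to a parametrization of $D_i$,
this map restricts to $\varphi_i$ on $D_i$. Hence its value at $p\in U$ is within
$C|s(p)|$ of $W$.

Let $f(z)\in U$, and fix $b>1+2\sup_U|\gamma_s|$. If $|\gamma(z)|\le b$, then
$|\zeta_1|$ is comparable with $|\zeta|$, and \eqref{delta} yields
$$
\dist(\varphi,W)\le C\big(|u|+|\delta u|+|\delta^2u|\big),\qquad
\delta^2u=\zeta_1^{-2}\Big(u''-u'\frac{\zeta_1'}{\zeta_1}\Big).
$$
If $|\gamma(z)|>b$, then $|u'|=|s_2||\zeta_2-\gamma_s\zeta_1|\ge|\zeta|/C$, so
$\dist(\varphi,W)\le1\le C|u'|/|\zeta|$.

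Let $\Lambda$ be the sum, over all these sets $U$ and $a=1,2$, of
$$
1+|u'/u|+|u''/u|+|u'/u|\,|\zeta_a'/\zeta_a| .
$$
The mean of $\log\Lambda$ is $S_f(r)$, and $\Lambda=O(|z-z_0|^{-2})$ near each
$z_0$. Outside the sets $U$ the norm $\|\sigma_i\|$ is bounded below. Thus, off a
discrete subset of $\C$,
\begin{equation}\label{one}
\dist(\varphi,W)\min\{1,|\zeta|\}^2\le C\Lambda\|\sigma_i(f)\| .
\end{equation}
At a crossing of $D_i$ and $D_j$, which lies in $G$, the two local equations form
a coordinate system. Therefore, for $i\ne j$,
\begin{equation}\label{two}
\min\{1,|\zeta|\}\le C\Lambda\max\{\|\sigma_i(f)\|,\|\sigma_j(f)\|\}.
\end{equation}

No three of the $D_i$ meet, so at each point all but two of the norms
$\|\sigma_i(f)\|$ exceed a fixed positive constant. Use \eqref{one} for the
smallest norm and \eqref{two} for the next one. This gives
$$
m_f(r,D)\le\mean{\Big(\log\frac1{\dist(\varphi,W)}+3\log^+\frac1{|\zeta|}\Big)}
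+S_f(r).
$$
Let $\nu_i=\ord_zf^*D_i$. By \eqref{one}, $\nu_i\le\mu(z)+2e(z)+2$. At a crossing
the smaller of the two multiplicities equals $e(z)+1$. Hence
$$
\sum_i(\nu_i-l-2)^+\le(\mu(z)-l)^++3e(z).
$$
The first main theorem and the last two inequalities prove the lemma.
\end{pf}

\section{Proof of Theorem \ref{A}.}

{\bf Case 1: $\varphi$ is Zariski dense.}
By \eqref{KX} and Lemma \ref{height},
$$
-T_\varphi(r,K_X)\le5N_1(r,f^*E)-3R(r)+S_f(r).
$$
Lemma \ref{dist} and the bound for $T_\varphi(r)$ in Lemma \ref{height} then give
$$
P_1(r)+3R(r)\le(5+\epsilon)N_1(r,f^*E)+S_f(r).
$$
Lemma \ref{contact} proves the theorem with $k=3$.

\medskip
{\bf Case 2: $\gamma$ is nonconstant and $\varphi$ is not Zariski dense.}
Let $\Gamma$ be the normalization of the Zariski closure of $\varphi(\C)$, and let
$t:\C\to\Gamma$ be the lift. The genus of $\Gamma$ is at most one. By Lemma
\ref{height}, a term $S_t(r)$ is also a term $S_f(r)$. Regard $\gamma$ and
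$\kappa$ as rational functions on $\Gamma$, and put
$$
\Omega=\Big(\frac{d\gamma}\kappa,\ \frac{\gamma\,d\gamma}\kappa\Big),
\qquad\hbox{so that}\quad t^*\Omega=\zeta\,dz .
$$

First, $\varphi(\C)\not\subset W$. Otherwise some $\varphi_i$ would lift to a
nonconstant map $t_i:D_i\to\Gamma$ with $t_i^*\Omega=(dx_1/x_1,dx_2/x_2)$. Near a
general point we could write $t=t_i\circ g$ with $g$ valued in $D_i\cap G$. Then
$f$ and $g$ would have the same logarithmic derivatives, and $f$ would lie in a
translate of $D_i$.

Call $p\in\Gamma$ {\it special} if $\Omega$ has a multiple pole at $p$, or a simple
pole whose residue is not in $\Q^2$. Since $\zeta$ has simple poles with integral
residues, $t$ omits the special points. By Picard's theorem there are at most two
of them.

\begin{lem}\label{special}
Near a special point $p$, the distance from the image of $q\in\Gamma$ to $W$ is at
least a positive constant times the spherical distance from $\gamma(q)$ to
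$\gamma(p)$.
\end{lem}

\begin{pf}
We may assume that $\gamma_0=\gamma(p)$ is finite. In a local coordinate $w$ write
$\Omega_1=(aw^j+\cdots)dw$ and $\gamma-\gamma_0=cw^l+\cdots$, with $ac\ne0$. Then
\begin{equation}\label{slope}
\kappa=\frac la\,w^{-j-1}(\gamma-\gamma_0)(1+O(w)).
\end{equation}
So the branch passes through $(\gamma_0,0)$. Its tangent has slope $0$ if
$j\le-2$. If $j=-1$ the slope is $l/a$, and at least one of $a,\gamma_0$ is not
rational.

The same formula applies to each branch of $W$ through $(\gamma_0,0)$, with
$\Omega$ replaced by $(dx_1/x_1,dx_2/x_2)|_{D_i}$. For such a branch either
$j\ge0$ and the tangent is vertical, or $j=-1$ and $(a,a\gamma_0)\in\Z^2$. In the
latter case $\gamma_0$ is rational and the slope is a nonzero rational number.
Thus the branch at $p$ is tangent to no branch of $W$, which proves the lemma.
\end{pf}

\begin{lem}\label{theta}
There is a rational $1$-form $\vartheta\ne0$ on $\Gamma$, holomorphic off the
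special points, such that $\eta=t^*\vartheta/dz$ is a small entire function.
\end{lem}

\begin{pf}
If $\Gamma$ is elliptic, take a holomorphic form. Now let $\Gamma=\pone$, with
coordinate $w$. If there are two special points, place them at $0$ and $\infty$
and take $dw/w$. In both cases Lemma \ref{ldl} applies.

If there is exactly one special point, place it at $\infty$. Its residue is
rational by the residue theorem, so it is a multiple pole. Then
$|dw|\le C(|\Omega|+|dw/w|)$. By \eqref{zeta} and Nevanlinna's lemma we may take
$\vartheta=dw$.

If there were no special point, suitable powers of $F_1$ and $F_2$ would be
rational functions of $t$. This contradicts the density of $f$.
\end{pf}

Let $p$ be a point that is not special, and let $w$ be a rational function which
is a coordinate centered at $p$. When $t(z)$ is near $p$ we have
$|\eta|\le C|(w\circ t)'|$. By \eqref{small} and Nevanlinna's lemma,
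\begin{equation}\label{nonsp}
m_t(r,p)=S_f(r),\qquad \ord_zt^*p\le1+\ord_z\eta .
\end{equation}

Only finitely many points of $\Gamma$ lie over $W$. Near each of them the distance
to $W$ is at least $|w|^l/C$, for a fixed integer $l\ge1$. Apply Lemma
\ref{special} and the first main theorem for $\gamma$ at the special points, and
\eqref{nonsp} at the others. We obtain
$$
P_l(r)\le2T_\varphi(r,L(\Phi))+S_f(r).
$$
By Lemma \ref{height},
$$
P_l(r)+3R(r)\le2N_1(r,f^*E)+R(r)+S_f(r)\le3N_1(r,f^*E)+S_f(r).
$$
Lemma \ref{contact} proves the theorem with $k=l+2$.

\medskip
{\bf Case 3: $\gamma$ is constant.}
This is a situation of \cite{nwy02}; we include the short argument.
Write $\zeta=\eta v$ with $v\in\C^2$. Since $f$ is Zariski dense, $v$ is not
proportional to a rational vector. The residues of $\zeta$ therefore vanish, and
$\eta$ is a small entire function.

Let $V=v_1x_1\partial/\partial x_1+v_2x_2\partial/\partial x_2$. The orbit of $V$
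through a point of $D_i$ is Zariski dense either in $\bar G$ or in a component of
$E$, so it does not lie in $D_i$. By compactness there is a $k$ such that
$\sum_{j=0}^k|V^js|\ge1/C$ near $D_i$, for finitely many rational local equations
$s$. With $u=s\circ f$ we have $(V^js)\circ f=(\eta^{-1}d/dz)^ju$, so there
$$
\frac1{|u|}\le C\sum_{j=0}^k\frac{|(\eta^{-1}d/dz)^ju|}{|u|}.
$$
Each quotient is a polynomial in $1/\eta$, $\eta^{(l)}/\eta$ and $u^{(l)}/u$.
Hence $m_f(r,D_i)=S_f(r)$. Also $\ord_zf^*D_i\le k(1+\ord_z\eta)$. With
\eqref{small}, the proof of Theorem \ref{A} is complete.

\section{Totally geodesic divisors in semi-abelian varieties.}

{\it Proof of Theorem \ref{B}.} We use the Wronskian as in \cite{c33} and
\cite{n11}. The coefficient $n$ arises because, at a boundary point, only one
column of the Wronskian needs to have a pole.

Write $D_i\cap G=\chi_i^{-1}(a_i)$, where $\chi_i$ is a homomorphism with connected
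kernel onto $\C^*$ or onto an elliptic curve. Let $\omega_i$ be the pull-back by
$\chi_i$ of $dw/w$, or of a nonzero holomorphic form.

The map $\chi_i$ is holomorphic near $D_i$. This is clear for an elliptic target.
For a character, write $\chi_i=uw^{\alpha-\beta}$ at a point $p\in D_i$. Here $u$
is a unit, the $w_j$ define the components of $E$ through $p$, and
$\alpha,\beta\ge0$ have disjoint supports. If $\alpha\ne\beta$, then $D_i$ is
defined by $uw^\alpha-a_iw^\beta$. Since this vanishes at $p$, both $\alpha$ and
$\beta$ are nonzero. Then $D_i$ contains the stratum of $E$ through $p$, contrary
to normal crossings. So $\chi_i$ is a unit at $p$.

Since $\omega_i$ vanishes nowhere as a logarithmic form, $D_i$ has a local
equation $s_i$ with $ds_i=\omega_i$. Put $f^*\omega_i=\zeta_i\,dz$; under either
hypothesis $\zeta_i\not\equiv0$. Let $\sigma_i$ define $D_i$, with
$\|\sigma_i\|\le1$. Lemma \ref{ldl} for $D_i+E$ gives
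\begin{equation}\label{zi}
\mean{\log^+\frac{|\zeta_i|}{\|\sigma_i(f)\|}}=S_f(r).
\end{equation}
Moreover $\ord_z\zeta_i=\ord_zf^*D_i-1$ whenever $f(z)\in D_i$.

Call an index set $I$ {\it admissible} if $\bigcap_{i\in I}D_i\ne\emptyset$. Then
the $\omega_i$, $i\in I$, are linearly independent. Call $I$ {\it free} if the
$\zeta_i$, $i\in I$, are linearly independent. For $\nabla$-nondegenerate $f$
every admissible set is free.

Suppose that $f$ is Zariski dense and that $I$ is admissible but not free. We
claim that the span of the $\zeta_i$, $i\in I$, contains a small entire function
$\eta_I$. If some $\chi_i$ has an elliptic target, take $\eta_I=\zeta_i$.
Otherwise the integer vectors $(\ord_z\chi_i\circ f)_{i\in I}$ lie in a proper
subspace, so a nonzero integer vector $(m_i)$ annihilates all of them. Then
$\prod(\chi_i\circ f)^{m_i}$ has no zeros or poles, and it is nonconstant by
density. Its logarithmic derivative serves as $\eta_I$, by \eqref{zeta}.

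Let $\mathcal V$ be the space of the functions $f^*\omega/dz$ with $\omega$
invariant. Let $d\le n$ be its dimension and $\mathcal W$ the Wronskian of a basis.
For each free $J$, complete $(\zeta_j)_{j\in J}$ to a basis $(\beta_l^J)$.

For $c>0$ small enough, $I(z)=\{i:\|\sigma_i(f(z))\|<c\}$ is always admissible.
Order it by increasing $|\zeta_i(z)|$, and let $J$ be its longest free initial
segment. If $J\ne I(z)$ and $J'$ is the next initial segment, then
$|\eta_{J'}|\le C|\zeta_i|$ for all $i\in I(z)\setminus J$. For the indices in $J$,
$$
\sum_{j\in J}\log^+\frac1{|\zeta_j|}\le-\log|\mathcal W|
+\log^+\frac{|\mathcal W|}{\prod_l|\beta_l^J|}+\sum_l\log^+|\beta_l^J| .
$$
There are finitely many choices of $J$ and $J'$. From \eqref{zeta}, \eqref{small},
\eqref{zi} and Jensen's formula we get
\begin{equation}\label{mW}
m_f(r,D)\le N(r,(\mathcal W)_\infty)-N(r,(\mathcal W)_0)+S_f(r).
\end{equation}

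Fix $z$ and put $\nu_i=\ord_zf^*D_i$. Order $\{i:\nu_i>0\}$ by decreasing $\nu_i$,
and define $J,J'$ in the same way. The indices of this set outside $J$ satisfy
$\nu_i-1\le\ord_z\eta_{J'}$. The elements of $\mathcal V$ that are holomorphic at
$z$ form a subspace of codimension at most one. So $(\zeta_j)_{j\in J}$ extends to
a basis in which at most one element has a pole. That pole is simple, and it occurs
only if $f(z)\in E$. Estimating the columns of the Wronskian separately, we find
$$
\ord_z\mathcal W\ge\sum_{j\in J}(\nu_j-d)^+-d\min\{1,\ord_zf^*E\}.
$$
Together with \eqref{mW} and \eqref{small} this gives
$$
T_f(r,L(D))\le\sum_iN_d(r,f^*D_i)+dN_1(r,f^*E)+S_f(r),
$$
and $d\le n$. \hfill{\it Q.E.D.}

\medskip
{\it Example 1 (proof of Theorem \ref{C} {\rm (i)})}. Put
$$
\zeta_j(z)=2\pi i\,z^{j-1}\frac{e^{2\pi iz}}{e^{2\pi iz}-1},\qquad
F_j(z)=\exp\Big(-\int_z^{z+i\infty}\zeta_j(w)\,dw\Big)
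\quad(\mathrm{Im}\,z>0),
$$
for $1\le j\le n$. The residue of $\zeta_j$ at $m\in\Z$ is the integer $m^{j-1}$.
Hence $F_j$ extends to a meromorphic function on $\C$. These functions are variants
of the multiple sine functions of H\"older and Kurokawa (see \cite{kk}).

The curve $f=(F_1,\ldots,F_n)$ is $\nabla$-nondegenerate. Since
$F_1=1-e^{2\pi iz}$, we have $f^{-1}E=\Z$, and so $N_1(r,f^*E)=2r+O(\log r)$.

At distance at least $1/4$ from $\Z$ we have $|\zeta_j|\le C|z|^{j-1}$. Thus
$\log|F_j|=O(r^j)$ on circles of half-integer radius $r$. The poles of $F_j$ have
counting function $O(r^j)$, and its zeros have counting function at least $cr^j$.
So $T(r,F_j)$ is comparable with $r^j$. It follows that $F_j$ is not algebraic over
$\C(F_1,\ldots,F_{j-1})$. Hence $f$ is Zariski dense, and $S_f(r)=O(\log r)$.

For $y=\mathrm{Im}\,z\ge1$ the integral defining $F_j$ is
$O(|z|^{j-1}e^{-2\pi y})$. Therefore
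$$
m\Big(r,\frac1{F_j-1}\Big)\ge\int_0^\pi2\pi r\sin\theta\,\frac{d\theta}{2\pi}
-O(\log r)=2r-O(\log r).
$$
Summing over $j$ proves the assertion.

\medskip
{\it Example 2 (proof of Theorem \ref{C} {\rm (ii)})}. With $t=e^z$ let
$$
f=(x,y)=\Big(\frac{1+t}{1-t},\ \frac{1+2t}{1-2t}\Big),
$$
$$
D=\{x=1\}+\{y=x^2\}+\{y=-1\}+\{x=-y^2\}.
$$
The four components are totally geodesic. In $G$ they meet transversally, and no
three have a common point. The zeros and poles of $x$ and $y$ occur at four
distinct values of $t$. So $f$ is $\nabla$-nondegenerate and avoids a neighborhood
of the four corners of $\pone^2$. In particular, blowing up over the corners changes
the quantities below only by $O(1)$. With $E_j$ the boundary components,
$$
\sum_jN_1(r,f^*E_j)=\frac{4r}\pi+O(\log r),\qquad
T_f(r,K_{\pone^2})=-\frac{4r}\pi+O(1).
$$
At $t=0$ the functions $x-1$ and $y-x^2$ vanish to orders $1$ and $3$. At
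$t=\infty$ the functions $y+1$ and $x+y^2$ vanish to orders $1$ and $3$. Hence
$$
m_f(r,D)\ge\mean{4|\mathrm{Re}\,z|}-O(1)=\frac{8r}\pi-O(1).
$$
This is twice the boundary term, while $S_f(r)=O(\log r)$.

\section{Holomorphic curves into non-K\"ahler manifolds.}

{\it Proof of Theorem \ref{D} {\rm (i)}.} We use the closed currents attached to
$f$, as in McQuillan \cite{mq}. Let $A(s)$ be the area of $f$ on $\{|z|<s\}$ and
$\ell(s)$ its length on $\{|z|=s\}$. If $A$ were bounded, $f$ would extend to
$\pone$. So $A(s)\to\infty$ and $\log r=o(T_f(r))$.

We have $\ell(s)^2\le CsA'(s)$ and $\int_1^rA'(s)\log(r/s)\,ds\le T_f(r)$. Split
the next integral at $s=re^{-1/A(r)}$ and apply the Cauchy--Schwarz inequality to
both parts:
$$
\int_1^r\ell(s)\frac{ds}s\le C\big(T_f(r)\log(A(r)\log r)\big)^{1/2}+C .
$$
Outside a set of finite measure $A(r)=rT_f'(r)\le rT_f(r)^2$, and then the right
hand side is $o(T_f(r))$. Along these radii every limit $\Theta$ of the currents
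$$
\alpha\longmapsto\frac1{T_f(r)}\int_1^r\frac{ds}s\int_{|z|<s}f^*\alpha
$$
is closed and positive. By the first main theorem, $\Theta\cdot C\ge0$ for every
irreducible curve $C\subset M$.

Write Siu's decomposition as $\Theta=\sum c_j[C_j]+\Theta'$. The Lelong numbers of
$\Theta'$ vanish outside a countable set. Its class is therefore nef, by Demailly's
regularization theorem \cite[\S6]{d92}. So $\Theta\cdot\Theta'\ge0$, and hence
$\Theta^2\ge0$.

On a non-K\"ahler surface $b^+=2p_g$ (\cite[Chap.\ IV]{bhpv}). The intersection
form is thus negative definite on the real classes orthogonal to all holomorphic
$2$-forms. It follows that the de Rham class of $\Theta$ is zero. So every limit of
$T_f(r,L)/T_f(r)$ along these radii is zero. \hfill{\it Q.E.D.}

\medskip
{\it Example 3 (proof of Theorem \ref{D} {\rm (ii)})}. Let $M_0$ be the Iwasawa
manifold, the quotient of $\C^3$ by
$$
(x,y,w)\longmapsto(x+a,\ y+b,\ w+ay+c),\qquad a,b,c\in\Z[i].
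$$
The forms $dx$, $dy$, $dw-x\,dy$ trivialize its cotangent bundle. Let $\pi:M\to M_0$
be the blow-up along the elliptic curve $C_0=\{[x,0,0]\}$, with exceptional divisor
$Z$. Then $K_M=L(Z)$. Let $f$ be the lift to $M$ of
$$
f_0(z)=[\cos\sqrt z,\ e^z,\ 0].
$$

For $z=\rho e^{i\theta}$ put $u=\sqrt\rho\,|\sin(\theta/2)|$. Then
$|\cos\sqrt z|\le e^u$ and $|e^z|=e^{\rho-2u^2}$. Integrating, we see that the area
of $f_0$ on $\{|z|<s\}$ is $O(\sqrt s\,e^{2s})$.

On the other hand, $f_0(z)\in C_0$ whenever $e^z\in\Z[i]$. For large $s$ the
rectangle $s-2\le\mathrm{Re}\,z\le s-1$, $|\mathrm{Im}\,z|\le\sqrt s$ lies in
$\{|z|<s\}$, and it contains at least $c\sqrt s\,e^{2s}$ such points. Hence, for
large $r$,
$$
T_f(r,K_M)\ge N(r,f^*Z)-O(1)\ge c'T_{f_0}(r).
$$
There is a hermitian form on $M$ of the shape $C\pi^*\omega_0-c_1(L(Z))$, where
$\omega_0$ is a hermitian form on $M_0$. So $T_f(r)=O(T_{f_0}(r))$, and the
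required inequality follows.

It remains to prove density. Let $x_0=\cos w_0$ and $z_m=(w_0+2\pi m)^2$. On discs
of any fixed radius about $z_m$, the function $\cos\sqrt z$ tends uniformly to $x_0$
as $m\to\infty$. On any subdisc of fixed radius, $e^z$ eventually takes every value
modulo $\Z[i]$. So the closure of $f_0(\C)$ contains all points $[x,y,0]$. Now
$[x+a,y,0]=[x,y,-ay]$ for $a\in\Z[i]$, and $\Z[i]y+\Z[i]$ is dense in $\C$ for almost
every $y$. Thus $f_0$, and hence $f$, has dense image.

For $n>3$, take the product of $M$ with a compact complex torus of dimension $n-3$,
and pair $f$ with a dense one-parameter subgroup. This adds $O(r^2)$ to $T_f(r)$ and
leaves $T_f(r,K_M)$ unchanged. Given a nonempty open subset of the torus, every
sufficiently large disc contains a subdisc of fixed radius that is mapped into it.
The proof of density therefore applies again.

\medskip
{\it Remark.} Let $n=3$ in Example 3. Choose a $C^\infty$ connection $\nabla$ on $M$
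for which the three forms above are parallel on some open set. Along $f$ these forms
give linearly independent functions, so $f$ is $\nabla$-nondegenerate. Hence the
subharmonicity assumption in \cite[Theorem 1.1]{n11} cannot be replaced by density
of the image.

\bigskip
{\it Problems.} (i) Does Theorem \ref{A} hold with $2$ in place of $5$?

(ii) For $\dim G=n\ge3$ and arbitrary $D$, does it hold with a constant depending
only on $n$?

(iii) Does \eqref{fc} hold on all non-projective compact K\"ahler surfaces?

\begin{thebibliography}{99}
\setlength{\itemsep}{-3pt}
\bibitem{bhpv}
Barth, W., Hulek, K., Peters, C. and Van de Ven, A.,
Compact Complex Surfaces, 2nd ed., Springer, Berlin, 2004.
\bibitem{b26}
Bloch, A.,
Sur les syst\`emes de fonctions uniformes satisfaisant \`a l'\'equation d'une
vari\'et\'e alg\'ebrique dont l'irr\'egularit\'e d\'epasse la dimension,
J. Math.\ Pures Appl.\ {\bf 5} (1926), 19--66.
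\bibitem{c33}
Cartan, H.,
Sur les z\'eros des combinaisons lin\'eaires de $p$ fonctions holomorphes donn\'ees,
Mathematica {\bf 7} (1933), 5--31.
\bibitem{d92}
Demailly, J.-P.,
Regularization of closed positive currents and intersection theory,
J. Algebraic Geom.\ {\bf 1} (1992), 361--409.
\bibitem{ghx}
Guo, B., Hou, L. and Xie, S.-Y.,
A sharp second main theorem for entire curves on surfaces,
preprint, arXiv:2612.40979.
\bibitem{kk}
Kurokawa, N. and Koyama, S.,
Multiple sine functions,
Forum Math.\ {\bf 15} (2003), 839--876.
\bibitem{mq}
McQuillan, M.,
Diophantine approximations and foliations,
Publ.\ Math.\ IH\'ES {\bf 87} (1998), 121--174.
\bibitem{n77}
Noguchi, J.,
Holomorphic curves in algebraic varieties,
Hiroshima Math.\ J. {\bf 7} (1977), 833--853.
\bibitem{n11}
Noguchi, J.,
Connections and the second main theorem for holomorphic curves,
arXiv:1103.5819.
\bibitem{nwy02}
Noguchi, J., Winkelmann, J. and Yamanoi, K.,
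The second main theorem for holomorphic curves into semi-Abelian varieties,
Acta Math.\ {\bf 188} (2002), 129--161.
\bibitem{rw}
Ru, M. and Wang, J. T.-Y.,
Vojta's abc conjecture for entire curves in toric varieties highly ramified over
the boundary, arXiv:2410.19395.
\bibitem{t10}
Tiba, Y.,
Holomorphic curves into the product space of the Riemann spheres,
preprint UTMS 2010-19.
\end{thebibliography}
\end{document}
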